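# Two letters suffice for careful synchronization, mortality and semigroup diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth rates over a binary alphabet of three extremal quantities for $n$-state automata. A shortest mortal word of a binary nondeterministic automaton can have length $\Omega(2^n)$, which is optimal. A shortest carefully synchronizing word of a binary partial automaton can have length $\Omega(3^{n/3})$, and over every alphabet its length is at most $3^{n/3}2^{O(\log^3 n)}$. Two transformations can generate a semigroup of diameter $2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}$, which matches the upper bound for arbitrarily many generators. The previous binary lower bounds were of order $2^{n/3}$, $2^{n/3}$ and $2^{2n/5}$, respectively.

## 1. Introduction

An *automaton* has a finite state set $Q$, and each letter $x$ assigns to each state $q$ a set $qx\subseteq Q$. This action extends to sets of states and to words. The automaton is *partial* if always $|qx|\le 1$. In that case a word $w$ is *defined on* $S\subseteq Q$ if $qw\neq\emptyset$ for all $q\in S$.

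A word $w$ is *mortal* if $Qw=\emptyset$. Equivalently, the corresponding product of nonnegative transition matrices is zero. In a partial automaton, $w$ is *carefully synchronizing* if it is defined on $Q$ and $|Qw|=1$.

Let $\mathrm{mt}(n,k)$ and $\mathrm{car}(n,k)$ be the largest possible lengths of a shortest mortal word and of a shortest carefully synchronizing word, among automata with $n$ states and at most $k$ letters that have such a word. Put $\mathrm{car}(n)=\max_k\mathrm{car}(n,k)$.

The *diameter* of a finite semigroup with given generators is the least $\ell$ such that every element is a product of at most $\ell$ generators. Let $\mathrm{diam}(n,k)$ be the largest diameter of a semigroup generated by at most $k$ self-maps of an $n$-element set.

### Previous results

**Careful synchronization.** For unrestricted alphabets, Rystsov [11] proved $\mathrm{car}(n)=3^{n/3+o(n)}$; see also Gerencsér, Gusev and Jungers [4]. Martyugin [8] proved $\mathrm{car}(n)=\Omega(3^{n/3})$ using linearly many letters. For two letters, the successive lower bounds were:

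- $2^{\Omega(n/\log n)}$, by Martyugin [9];
- $2^{\Omega(n)}$, by Vorel [15];
- $\Omega(2^{n/3}n^{-3/2})$, by de Bondt, Don and Zantema [1];
- $\Omega(2^{n/3})$, by Ryzhikov [13], who also obtained $\Omega(2^{2n/5})$ for three letters.

**Mortality.** The subset construction gives $\mathrm{mt}(n,k)\le 2^n-1$. Kao, Rampersad and Shallit [6] proved an exponential lower bound for a fixed alphabet. The best bounds are due to Ryzhikov [12]: $\mathrm{mt}(n,n)=2^n-1$, $\mathrm{mt}(n,3)=\Omega(2^{n/2})$ and $\mathrm{mt}(n,2)=\Omega(2^{n/3})$.

**Diameter.** Panteleev [10] proved
$$\max_k\mathrm{diam}(n,k)=2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}.\tag{1}$$
Ryzhikov [13] showed that a sufficiently large constant number of generators attains (1). For two generators he proved the lower bound $\Omega(2^{2n/5})$.

### New results

**Theorem 1.** For every $n\ge62$ there is a strongly connected, carefully synchronizing binary partial automaton with $n$ states whose carefully synchronizing words all have length at least $3^{\lfloor (n-56)/3\rfloor}$.

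**Theorem 2.** $\mathrm{car}(n)\le 3^{n/3}\,2^{O(\log^3 n)}$.

Thus $\log_3\mathrm{car}(n,k)=n/3+O(\log^3n)$, uniformly in $k\geq2$.

**Theorem 3.** $\mathrm{mt}(n,2)=\Theta(2^n)$.

If all states are made initial and final, the mortal words are exactly the rejected words. Hence the largest length of a shortest word rejected by an $n$-state binary nondeterministic automaton is also $\Theta(2^n)$.

**Theorem 4.** $\mathrm{diam}(n,2)=2^n e^{(1+o(1))\sqrt{(n/2)\ln n}}$.

We also obtain primitive pairs of nonnegative matrices with exponent $\Omega(3^{n/3})$ (Corollary 7). The construction attaining this order in [4] uses a number of matrices that grows with $n$.

### Method and credit

Our constructions resemble the fixed-alphabet construction of Don, Zantema and de Bondt [2, Section 3]. Their additional letters agree with a rotation outside a bounded set of states. They analyse these letters by trading them against short words, as in their identity $c=ab$.

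We use a similar trade to remove letters. If the letters act in a standard way outside a small *core*, they can be replaced by words $b^ja$ at a cost depending only on the core and the number of letters. The encoding by $b^ja$ is standard, and an economical version appears in [1]. Here $a$ and $b$ act outside the core as two *reflections* of a cycle. This gives a circular tape on which a head moves in both directions, with only a constant number of auxiliary states.

Ternary counters for careful synchronization appear in earlier work (see [13]), and restarting after an illegal letter is used in [12]. Our overflow test adapts the folklore puzzle of counting the carriages of a circular train. Further credits are given where the ideas are used.

## 2. A two-way tape over two letters

Fix integers $m\ge3$ and $K\ge1$, finite sets $C$ and $V$, and a subset $Z\subseteq C$. Put
$$P=C\sqcup\{[v,i]:v\in V,\ i\in\mathbb Z_m\},\qquad H=C\cup\{[v,0]:v\in V\}.$$
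We call $H$ the *core*. A *tape automaton* has state set $P$ and letters $\langle j\rangle$, $j\geq 0$, subject to two conditions.

1. For $i\ne0$,
$$[v,i]\langle j\rangle=\begin{cases}\{[v,1+i]\}\cup Z&\text{if $j$ is odd},\\ \{[v,1-i]\}\cup Z&\text{if $j$ is even}.\end{cases}$$
2. For $h\in H$ and $j\ge K$, we have $h\langle j\rangle=h\langle K\rangle$.

The images of core states are otherwise arbitrary subsets of $P$. The set $Z$ is empty except in Section 5.

Think of a head travelling on a circular tape of $m$ cells, with position $i$ meaning "$i$ cells behind the head". An odd letter moves the head one cell *straight* on. An even letter makes it *reverse*: it turns around and moves one cell. In both cases the cell just scanned ends at position $1$. So a transition $[v,0]\mapsto[v',1]$ means "read $v$ and write $v'$".

Define the *code* of a word by substituting $b^ja$ for each $\langle j\rangle$. Every binary word is uniquely a code followed by a power of $b$.

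**Lemma 5.** For every tape automaton $\mathcal T$ there is an automaton $\mathcal B$ over $\{a,b\}$ with state set $Q\supseteq P$ of size $|P|+K|H|$ such that:

1. $b^ja$ acts on each state of $P$ exactly as $\langle j\rangle$ does;
2. $b$ is a total function, every power of $b$ is injective on $P$, and $Qb\cap H=\emptyset$;
3. $Qb^j=Pb^j$ for all $j\ge K$.

If $\mathcal T$ is partial, so is $\mathcal B$.

*Proof.* Replace each $h\in H$ by states $(h,0),\dots,(h,K)$, and identify $h$ with $(h,0)$. Define
$$(h,j)b=(h,\min(j+1,K)),\qquad (h,j)a=h\langle j\rangle,$$
and, for $i\ne0$,
$$[v,i]b=[v,-i],\qquad [v,i]a=\{[v,1-i]\}\cup Z.$$
The word $b^j$ sends $h\in H$ to $(h,\min(j,K))$, and sends $[v,i]\notin H$ to $[v,(-1)^ji]\notin H$. This proves (1) and the injectivity in (2). The rest of (2) is immediate. For $j\ge K$, both sets in (3) equal $(H\times\{K\})\cup(P\setminus H)$. ∎

A machine that moves left, moves right or stays in place can be implemented with straight and reverse moves. It stores its heading in its finite control. It replaces a stationary step by two reversals, the second of which leaves its scanned cell unchanged. We use this conversion in Sections 5 and 6.

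## 3. Careful synchronization: proof of Theorem 1

Take $V=\{0,1,2\}$, $C=\{R_1,L_1,R_2,L_2,F\}$, $Z=\emptyset$ and $K=6$. The table gives the action on the core. Here $p\in\{1,2\}$, and an entry $v\to v'$ in the third column means $[v,0]\mapsto[v',1]$.

| Letter | Action on $C$ | Scanned cell | Move |
|---|---|---|---|
| $\langle0\rangle$ | $R_p\to L_p$ | $0\to1,\ 1\to2$ | reverse |
| $\langle1\rangle$ | $R_p\to R_p$ | $2\to0$ | straight |
| $\langle2\rangle$ | $L_p\to R_p$ | $1\to1$ | reverse |
| $\langle3\rangle$ | $L_p\to L_p$ | $0\to0$ | straight |
| $\langle4\rangle$ | $L_1\to R_2,\ L_2\to F$ | $2\to1$ | reverse |
| $\langle5\rangle$ | $F\to F$ | $[v,0]\mapsto F$ for all $v$ | straight |
| $\langle j\rangle$, $j\ge6$ | every state $\to R_1$ | $v\to1$ for all $v$ | by parity |

For strong connectivity we add the transition $F\langle0\rangle=[0,0]$. All other core transitions are undefined. Call this tape automaton $\mathcal T$. Lemma 5 gives a binary partial automaton $\mathcal B$ with $(3m+5)+6\cdot8=3m+53$ states.

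A *configuration* is a set consisting of one state of $C$, called its control state, and one state $[v_i,i]$ for each $i\in\mathbb Z_m$. The letters $\langle j\rangle$ with $j\ge6$ are *restarts*. The table shows:

> **(D)** On a configuration whose control state is not $F$, exactly one letter other than the restarts is defined. Every letter defined on such a configuration maps it to a configuration.

So in the absence of restarts there is a unique run until $F$ appears.

A configuration is *ready* if its control state is some $R_p$ and position $1$ holds the symbol $1$. Call that cell the *marker*. Read the remaining $m-1$ cells forward from the head as the ternary digits of a number $N$, least significant first. Denote the configuration by $(p,N)$, and put $M=3^{m-1}$.

**Lemma 6.** The run without restarts leads from $(p,N)$ to $(p,N+1)$ if $N<M-1$. It leads from $(1,M-1)$ to $(2,0)$, and from $(2,M-1)$ to a configuration containing $F$. The state $F$ occurs nowhere else on these runs.

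*Proof.* If $N<M-1$, its digits begin with $t$ twos followed by a digit less than $2$, for some $0\le t\le m-2$. The run is
$$\langle1\rangle^t\langle0\rangle\langle3\rangle^t\langle2\rangle .$$
It changes the twos to zeros, increments the next digit, returns over the zeros, and turns at the marker.

If $N=M-1$, the run is
$$\langle1\rangle^{m-1}\langle0\rangle\langle3\rangle^{m-1}\langle4\rangle .$$
The head changes all digits to zeros and reaches the marker from the other side. It changes the marker to $2$, returns over the zeros, and finds this $2$. The last letter restores the marker and sets the control state to $R_2$ if $p=1$, or to $F$ if $p=2$. ∎

**A carefully synchronizing word exists.** The word $\langle7\rangle^m$ is defined on $P$ and maps $P$ to the ready configuration with control state $R_1$ and all cells equal to $1$. By Lemma 6 we can continue to a configuration containing $F$. Then $\langle5\rangle^m$ maps this configuration to $\{F\}$. By Lemma 5, the code of the whole word is defined on $Q$ and maps $Q$ to $\{F\}$.

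**Every such word is long.** Let $S$ be the configuration $(1,0)$, and let $w$ be a binary word defined on $S$. We claim:

> **(L)** If no prefix $u$ of $w$ satisfies $F\in Su$, then $|Sw|=m+1$. Otherwise the shortest such prefix has length at least $M$.

The first statement follows from (D) and Lemma 5(1),(2).

For the second, the shortest such prefix ends in $a$, since $F\notin Qb$. So it is the code of a word of $\mathcal T$. A restart writes $1$ at position $1$ and sets the control state to $R_1$. Thus it takes every configuration to some $(1,N)$. After the last restart, or from the beginning if there is none, the word follows the unique run from some $(1,N)$. By Lemma 6 this run visits all of $(2,0),\dots,(2,M-1)$ before $F$ appears. This proves (L).

A carefully synchronizing word is defined on $S$ and maps it to a singleton. By (L), its length is at least $3^{m-1}$.

**Strong connectivity.** The states of $C$ lie on the cycle $R_1,L_1,R_2,L_2,F,R_1$. Every tape state reaches $F$ under a power of $\langle5\rangle$. In the other direction we have
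$$F\to[0,0],\quad [0,0]\to[0,1],\quad [0,0]\to[1,1],\quad [1,0]\to[2,1],$$
and odd letters lead from $[v,1]$ through all the states $[v,i]$. So $\mathcal T$ is strongly connected. Each additional state $(h,j)$ of $\mathcal B$ is reached from $h$ by $b^j$ and returns to $P$ under $b^6a$. Hence $\mathcal B$ is strongly connected.

**All values of $n$.** Given $n\ge62$, let $m=\lfloor(n-53)/3\rfloor$. Subdivide the $a$-transition from $F$ to $[0,0]$ by the zero, one or two missing states, and let $b$ send these states to $(F,6)$. Strong connectivity is preserved. The synchronizing word above starts with $b^7$ and never uses the subdivided transition, so it still works. Claim (L) does not depend on transitions leaving $F$, so it still holds. Since $m-1=\lfloor(n-56)/3\rfloor$, Theorem 1 follows. ∎

A set of nonnegative matrices is *primitive* if some product of its members is entrywise positive. Its *exponent* is the length of a shortest such product.

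**Corollary 7.** For $n\ge62$ there is a primitive pair of $n\times n$ zero-one matrices with exponent at least $3^{\lfloor(n-56)/3\rfloor}$.

*Proof.* In the $n$-state automaton above, redefine $Fa$ to be the set of all states, and take the two transition matrices. Our synchronizing word followed by $a$ gives a positive product.

Conversely, let $w$ give a positive product. The trajectories from $S$ are deterministic until one of them visits $F$. None of them dies, since that would give a zero row. One of them must visit $F$, since otherwise their rows would each have only one positive entry. Apply (L) to the prefix ending at the first such visit. ∎

The exponent of every primitive set of $n\times n$ matrices is at most $2\,\mathrm{car}(n)+n-1$ [4, proof of Theorem 2]. By our Theorem 2, Corollary 7 is therefore optimal up to a factor $2^{O(\log^3n)}$.

## 4. The upper bound: proof of Theorem 2

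We refine the transversal argument of [4], which lowers the size of the image by a fixed amount in each stage. We let that amount grow with the distance of the size from $n/3$.

Fix a carefully synchronizing partial automaton with $n\geq 2$ states. Let $\Lambda(k)$ be the least length of a word $u$ defined on $Q$ with $|Qu|\le k$. Thus $\Lambda(n)=0$, and we must bound $\Lambda(1)$.

**Lemma 8.** For $1\le d<k\le n$,
$$\Lambda(k-d)\le(d+1)\Lambda(k)+d\,n^d\,3^{n/3}(8/9)^{|k-n/3|}.$$

*Proof.* Let $u$ attain $\Lambda(k)$. Refine the partition of $Q$ into fibres of $u$ so that it has exactly $k$ nonempty classes, of sizes $x_1,\dots,x_k$.

For every positive integer $x$ and each $\lambda\in\{3/2,4/3\}$ we have $x\le3\lambda^{x-3}$. Indeed, equality holds at $x=3$, while $(x+1)/x$ is at most $4/3$ for $x\ge3$ and at least $3/2$ for $x\le2$. Hence
$$\prod_i x_i\le 3^k\lambda^{n-3k}=3^{n/3}(3/\lambda^3)^{k-n/3}.$$
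The two values of $3/\lambda^3$ are $8/9$ and $(9/8)^2$. Using the first when $k\ge n/3$ and the second otherwise, we get
$$\prod_i x_i\le3^{n/3}(8/9)^{|k-n/3|}.$$

Call a set *bad* if it has more than $k-d$ elements and meets each class at most once. The number of bad sets is at most
$$\sum_{j<d}\binom kj\prod_i x_i\ \le\ B:=n^d\,3^{n/3}(8/9)^{|k-n/3|}.$$
Singletons are not bad, and a carefully synchronizing word is defined on every set. So every nonempty set is mapped to a set that is not bad by some word defined on it. A shortest such word passes through distinct bad sets, and thus has length at most $B$.

The resulting set either has size at most $k-d$, or contains two states of one class. In the second case, applying $u$ reduces its size. Starting from $Qu$, at most $d$ repetitions reach size at most $k-d$. The total length is at most $\Lambda(k)+d(B+\Lambda(k))$. ∎

Put $\delta=\ln(9/8)/\ln n$ and $E=n3^{n/3}$. Starting at $k=n$ and stopping at $k=1$, repeatedly replace $k$ by $k-d$, where
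$$\Delta=|k-n/3|,\qquad d=\min\{k-1,\ \lfloor\delta\Delta\rfloor+1\}.$$
Since $n^d(8/9)^\Delta\le n$, Lemma 8 gives
$$\Lambda(k-d)+E\le(d+1)(\Lambda(k)+E)\le n(\Lambda(k)+E).$$

It remains to count the stages. In every stage except possibly the last, $d>\delta\Delta$. At most two stages start with $\Delta<1$. For each integer $0\le r\le\log_2n$ and each side of $n/3$, at most $1/\delta+2$ stages start with $2^r\le\Delta<2^{r+1}$. So there are $O(\log^2n)$ stages, and
$$\Lambda(1)\le n^{O(\log^2n)}E=3^{n/3}2^{O(\log^3n)}.\qquad∎$$

## 5. Mortality: proof of Theorem 3

To reach order $2^n$ we can spend only one state per bit, with $1$ represented by the presence of that state. A letter can check that a state is absent, but it cannot check that a state is present. The simulated machine must therefore tolerate *faults*: steps in which a scanned $0$ is read as $1$.

We design a machine that works in rounds. Each round removes one $1$, each fault adds one $1$, and every fault-free round is long.

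### 5.1 The machine

The tape is circular and has $m\ge4$ binary cells. Its *weight* is the number of ones. We use the following operations.

- `left` and `right` move the head one cell.
- `take` requires the scanned bit to be $1$ and writes $0$.
- `put` requires the scanned bit to be $0$ and writes $1$.
- `right to s` moves right at least once and stops at the first cell holding $s$. The operation `left to s` is symmetric.

If a requirement fails, the machine has no next step. In each procedure, $x_i$ denotes the bit $i$ cells to the right of the head's position on entry, with indices modulo $m$. The tests of $x_{-1}$ and $x_{-2}$ are made by walking to those cells and back.

```text
NEXT:   right
        if the scanned bit is 1:
            right to 0; left; take; right; put; left to 1
        else loop:
            right to 1; take; right
            if the scanned bit is 0:  put; left to 1; exit loop
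            else:                     left to 1; right; put
        left to 0; right

RUN:    require x[-2] = 0, x[-1] = 0, x[0] = 1
        repeat NEXT until x[-2] = 1
        left; left; take; right; put

ROUND:  RUN; RUN; take; right
```

The machine repeats ROUND indefinitely. Its finite control does not depend on $m$. Call a tape *canonical* if its ones form a single block that starts at the head and extends to the right.

**Lemma 9.** Let $1\le k\le m-3$, and consider executions without faults.

1. From the canonical tape of weight $k+1$, ROUND terminates with the canonical tape of weight $k$.
2. From any tape of weight $k+1$, a completed ROUND takes at least $\binom{m-3}{k}$ steps.

*Proof.* Suppose that $x_{-1}=0$, $x_0=1$, and $x_1\cdots x_{m-2}$ begins with $0^s1^t0$, where $s\geq0$ and $t\ge1$. We claim that NEXT performs the replacement
$$0^s1^t0\ \longmapsto\ 1^{t-1}0^{s+1}1\tag{2}$$
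on this prefix, changes nothing else, and returns to cell $0$.

If $s=0$, the first branch moves the $1$ in cell $t$ to cell $t+1$, and stops at cell $t-1$.

If $s>0$, then after $r$ iterations of the loop, for $0\le r\le t-1$, the prefix is $1^r0^s1^{t-r}0$. The next iteration takes the $1$ in cell $r+s+1$. If $r<t-1$, it puts this $1$ in cell $r+1$. If $r=t-1$, it puts it in cell $s+t+1$ and exits at cell $t-1$.

In both cases cells $0,\dots,t-1$ now hold ones. The last line of NEXT walks to cell $-1$ and then to cell $0$. This proves the claim.

Now let RUN start on a tape of weight $k+1$ that passes its initial test. Then $x_1\cdots x_{m-2}$ has $k$ ones and ends in $0$. As long as it ends in $0$, the claim applies.

Read this string as a binary number, least significant bit first. Replacement (2) produces the next larger number with $k$ ones: it sets the lowest zero that lies above a one, and packs the remaining lower ones at the bottom. This is the classical successor rule for combinations [7].

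So the loop in RUN terminates. It stops at the least number with $k$ ones and $x_{m-2}=1$, whose other ones are in cells $1,\dots,k-1$. The last line of RUN moves the $1$ in cell $-2$ to cell $-1$ and leaves the head there. The ones now occupy cells $-1,0,\dots,k-1$. Thus **every completed RUN leaves a canonical tape of weight $k+1$**.

A canonical tape of weight $k+1\le m-2$ passes the initial test and represents the least number with $k$ ones. From it, RUN calls NEXT once for each $k$-subset of $\{1,\dots,m-3\}$. Applying this to the second RUN of a round proves part 2. The final `take; right` gives part 1. ∎

Convert the machine to straight and reverse moves as in Section 2. Each transition then has the form
$$(q,s)\longmapsto(q',s',\text{move}),$$
where $s$ is the bit read and $s'$ is the bit written. We have $s'=s$ except in `take` and `put`. Let $q_0$ be the control state at the start of ROUND with the head heading right. We arrange that $q_0$ occurs exactly at the boundaries between rounds.

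**Lemma 10.** Suppose an execution, possibly with faults, starts in $q_0$ with weight $m-2$ and ends in $q_0$ with weight at most $1$. Then it has at least $2^{m-3}-1$ steps.

*Proof.* Whatever bits are read, each completed NEXT and each completed RUN executes equally many `take` and `put` operations. So the sum of $s'-s$ over a completed round is $-1$. A correct step changes the weight by $s'-s$, and a faulty step changes it by $s'-s+1$. Hence a round with $f$ faults changes the weight by exactly $f-1$.

For each $k\in\{1,\dots,m-3\}$, consider the first round that ends with weight at most $k$. It must start with weight $k+1$, end with weight $k$, and contain no fault. These rounds are distinct. By Lemma 9(2), their total length is at least
$$\sum_{k=1}^{m-3}\binom{m-3}{k}=2^{m-3}-1.\qquad∎$$

### 5.2 The automaton

Take $|V|=1$ and write $[i]$ for the tape state at position $i$. Let $C$ consist of the machine's control states and two new states $F$ and $z$. Put $Z=\{z\}$. Thus $z$ appears after any letter applied to a set containing some $[i]$ with $i\ne0$.

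A set *represents* a machine configuration if it consists of the control state, the states $[i]$ for the positions holding $1$, and possibly $z$. The set
$$S_0=\{q_0\}\cup\{[i]:i\ne1,2\}$$
represents the start of a round on the canonical tape of weight $m-2$.

By default, every letter sends every core state to the whole set $S_0$. We make the following exceptions, using distinct letters.

- For each machine transition $(q,s)\mapsto(q',s',\text{move})$, choose a letter whose parity gives that move. It sends $q$ to $\{q'\}$ if $s'=0$, and to $\{q',[1]\}$ if $s'=1$. It sends $z$ to $\emptyset$. If $s=1$, it also sends $[0]$ to $\emptyset$.
- A letter *halt* sends $q_0$ to $\{F\}$, and sends $[0]$ and $z$ to $\emptyset$.
- A letter *kill* sends $F$ to $\emptyset$.

Let $K$ be an odd number larger than all the indices chosen. Both $K$ and $|C|$ are independent of $m$.

Apply the letter of a machine transition to a set representing a configuration. It avoids all default images exactly when the control state is $q$ and either $s=1$ or the scanned cell holds $0$. In that case the image represents the result of the transition. The step is faulty exactly when $s=1$ and the scanned cell holds $0$.

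**A mortal word exists.** We have $P\langle K\rangle=S_0\cup\{z,[2]\}$, and so $P\langle K\rangle^2=S_0\cup\{z\}$. Follow the fault-free execution for $m-3$ rounds. By Lemma 9(1), the current set is then $\{q_0,[0]\}$, possibly together with $z$. Now *halt* gives $\{F\}$, and *kill* gives $\emptyset$.

**Every mortal word is long.** Let $w$ be a shortest word with $S_0w=\emptyset$. Every mortal word is at least as long as $w$.

No nonempty prefix $u$ of $w$ satisfies $S_0u\supseteq S_0$, since otherwise the remaining suffix would already send $S_0$ to $\emptyset$. So no default image is used when $w$ is applied to $S_0$.

Therefore $w$ begins by following a machine execution, possibly with faults. Such steps never remove the control state, so eventually *halt* is applied in state $q_0$. The resulting set contains $F$. To avoid default images, the next letter must be *kill*, and the set must not contain $z$. Hence no $[i]$ with $i\ne0$ was present when *halt* was applied. The weight was then at most $1$, and Lemma 10 gives $|w|\ge2^{m-3}$.

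**Passing to two letters.** Lemma 5 gives a binary automaton with $n=m+c$ states, for an absolute constant $c$. The mortal word above starts with $\langle K\rangle$, so its code is mortal by Lemma 5(1),(3).

Conversely, write a mortal binary word as the code of a word $w'$ followed by a power of $b$. Since $b$ is total, $Pw'=\emptyset$. So the binary word has length at least $2^{m-3}=2^{n-c-3}$. Together with the upper bound $2^n-1$, this proves Theorem 3. ∎

## 6. Diameter: proof of Theorem 4

The upper bound is (1). For the lower bound we follow Panteleev's scheme [10]: visit all $k$-subsets of a $2k$-set, apply a permutation of large order, and repeat. Related implementations over larger constant alphabets appear in [3, 13].

A deterministic letter cannot create a $1$, so the method of Section 5 is unavailable. Instead we certify that a cell is occupied by exhibiting all the empty cells. This is the counting idea of Immerman [5] and Szelepcsényi [14].

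**The machine.** Let $m=2k\geq4$. Place $k$ labelled tokens in distinct cells of a circular tape with cells $0,\dots,m-1$. The machine has a nondeterministic finite program, a *hand* that holds at most one token, and a fixed number of registers with values in $\{0,\dots,m\}$. The registers store, among other things, $m$, $k$ and the head's position. The machine can:

- increment, decrement and zero-test registers;
- move its head;
- require the scanned cell to be empty;
- exchange the contents of the hand and the scanned cell.

We use two subroutines. Each starts and ends with an empty hand.

*Swap cells $i$ and $i+1$.* Exchange with the hand at $i$, then at $i+1$, then at $i$.

*Read cell $i$.* Guess the answer. For "empty", require cell $i$ to be empty. For "occupied", visit each other cell once, choose exactly $k$ of them, and require each chosen cell to be empty. There are exactly $k$ empty cells. So the subroutine can be completed with the correct answer and with no other.

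Let $\gamma$ be the permutation of $\{0,\dots,k-1\}$ that cyclically shifts consecutive blocks of lengths $2,3,5,\dots,p$ and fixes the remaining points. Here $p$ is the largest prime for which these blocks fit. By the prime number theorem, $p\sim\sqrt{k\ln k}$, and the order of $\gamma$ is
$$g=\prod_{r\le p,\ r\text{ prime}}r=e^{(1+o(1))\sqrt{k\ln k}}.$$

Initially the tokens occupy cells $0,\dots,k-1$. The program repeats the following loop.

1. Run through all $\binom mk$ occupancy patterns using rule (2). Perform each replacement by sliding tokens into adjacent empty cells, never crossing between cells $m-1$ and $0$.
2. Slide the tokens back to cells $0,\dots,k-1$ in the same way.
3. Permute them by $\gamma$, using adjacent swaps.

Steps 1 and 2 use only reads, swaps and a fixed number of indices. Step 3 can find the primes by trial division. So one finite program with a fixed number of registers works for all $m$.

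Steps 1 and 2 preserve the left-to-right order of the tokens. Hence every completed loop, whatever guesses it makes, permutes the tokens by $\gamma$ and takes at least $\binom mk-1$ steps.

**The tape automaton.** Store the registers in binary and expand their operations into tests and assignments of single bits. Convert to straight and reverse moves. There are then $O(\log m)$ program states, transitions and register bits.

Take $|V|=1$ and $Z=\emptyset$. Let $C$ consist of the program states, two states for each register bit, and a state *hand*. A configuration is represented by its program state, one state for the value of each register bit, and the $k$ states giving the locations of the tokens.

Give each transition its own letter, of the appropriate parity, acting on the core as follows.

- It maps the source program state to the target program state, and is undefined on the other program states.
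- It fixes the register states, with two exceptions. A bit test is undefined on the state for the wrong value. An assignment sends both states of its bit to the assigned one.
- It fixes *hand* and sends $[0]$ to $[1]$, with two exceptions. An emptiness test is undefined on $[0]$. An exchange sends $[0]$ to *hand* and *hand* to $[1]$.

All remaining letters are undefined on the core. We may take $K=O(\log m)$, and we have $|H|=O(\log m)$. A word is defined on the set representing a configuration exactly when it spells a valid computation from that configuration. Its action then tracks each labelled token individually.

**A transformation that needs a long word.** Let $u$ spell $g-1$ complete loops from the initial configuration, and suppose that $u'$ has the same action on $P$. Then $u'$ is defined on the initial configuration. It ends with the same program state, register values and token locations as $u$. So it performs some number $t$ of complete loops with $\gamma^t=\gamma^{g-1}$. Thus $t\ge g-1$, and
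$$|u'|\ge(g-1)\left(\binom mk-1\right).\tag{3}$$

Lemma 5 gives a binary partial automaton with $m+O(\log^2m)$ states. The code of $u$ maps the initial program state into $H$. Since $Qb\cap H=\emptyset$, a binary word with the same action cannot end in $b$. It is therefore the code of a word $u'$ as above, and its length is at least the bound in (3).

Add a sink state to make both letters total, and add fixed points to reach exactly $n$ states. We can choose an even $m=n-O(\log^2n)$. Since $\binom mk\ge2^m/(m+1)$, the bound in (3) is at least
$$2^{\,n-O(\log^2n)}e^{(1+o(1))\sqrt{k\ln k}}=2^ne^{(1+o(1))\sqrt{(n/2)\ln n}}.\qquad∎$$

## 7. What remains open

Theorem 3 is tight up to a constant factor, and Theorem 4 has the same precision as the result for unrestricted alphabets. Theorems 1 and 2 determine the exponential growth rate of $\mathrm{car}(n,k)$ for every $k\ge2$, but they leave a factor $2^{O(\log^3n)}$. We do not know whether $\mathrm{car}(n)=O(3^{n/3})$. We have not tried to optimize the constants.
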